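\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Decoupling with weights and Mizohata--Takeuchi for curves]{Decoupling with weights and a short proof of a Mizohata--Takeuchi-type inequality for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a well-curved $C^{n+1}$ curve $\Gamma$ in $\R^n$ with arclength measure ${\rm d}\lambda$, Carbery, Li, Pang and Yung proved that
\[
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim R^a\Big(\sup_H\int_H w^r\Big)^{1/r}\int_\Gamma|g|^2\dd\lambda
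\]
when $r=\frac{n(n+1)}{n(n+1)-2}$ and $a>\frac{n-3}{2}+\frac2n-\frac{2}{n^2(n+1)}$. Here $H$ runs over the hyperplanes orthogonal to a tangent of $\Gamma$. We give a short, self-contained proof for all $n\ge2$. It rests on an $L^6$ decoupling inequality with weights in the denominator, which we prove by a single induction, without wave packets, pigeonholing or rescaling. The argument applies to any $C^2$ curve with non-vanishing curvature and allows every $a>\frac12+\frac{2n-5}{n(n+1)}$. This is the same range when $n=2$ and a larger one when $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact $C^2$ hypersurface $\Sigma\subset\R^n$ with surface measure ${\rm d}\sigma$. The Mizohata--Takeuchi conjecture proposed that weighted $L^2$ norms of $\widehat{g\dd\sigma}$ are controlled by the integrals of the weight $w\ge0$ over lines $\ell$. It is the case $a=0$ of
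\[
\int_{B_R}|\widehat{g\dd\sigma}|^2w\lesssim R^a\Big(\sup_\ell\int_\ell w\Big)\int_\Sigma|g|^2\dd\sigma,
\]
where, as throughout, $B_R$ is any ball of radius $R\ge1$. Cairo \cite{Ca25} disproved the conjecture. For strictly convex $\Sigma$ with non-vanishing Gaussian curvature, Carbery, Iliopoulou and Wang \cite{CIW24} obtained every $a>\frac{n-1}{n+1}$, and Cairo and Zhang \cite{CZ25} showed that this threshold cannot be lowered in the $C^2$ class.

This note concerns the analogue for curves, in which hyperplanes take the place of lines. Following \cite{CLPY25}, call $\Gamma\colon[0,1]\to\R^n$ a \emph{well-curved $C^{n+1}$ curve} if $\|\Gamma\|_{C^{n+1}}\lesssim1$ and $|\Gamma'\wedge\dots\wedge\Gamma^{(n)}|\gtrsim1$. We write ${\rm d}\lambda$ for arclength on $\Gamma$. The letter $H$ always denotes an affine hyperplane orthogonal to $\Gamma'(t)$ for some $t$, and $S$ denotes the $1$-neighbourhood of such a hyperplane. Our aim is a simple proof of the main theorem of Carbery, Li, Pang and Yung.

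\begin{theorem}[{\cite[Theorem 1.1]{CLPY25}}]\label{thm:CLPY}
Suppose that $n\ge2$, that $\Gamma$ is a well-curved $C^{n+1}$ curve in $\R^n$, and that $\epsilon>0$. Put $r=\frac{n(n+1)}{n(n+1)-2}$ and $a_n=\frac{n-3}{2}+\frac2n-\frac{2}{n^2(n+1)}$. Then all $g\in L^2(\Gamma)$ and all weights $w\ge0$ satisfy
\begin{equation}\label{eq:CLPY}
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim_\epsilon R^{a_n+\epsilon}\Big(\sup_H\int_Hw^r\Big)^{1/r}\int_\Gamma|g|^2\dd\lambda.
\end{equation}
\end{theorem}

The proof in \cite{CLPY25} takes the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG16} as input. A further induction on scales upgrades it to refined decoupling in $L^{n(n+1)}$. Wave packet decomposition, pigeonholing and tail estimates then turn this into a weighted $L^2$ inequality. The case $n=2$ was first proved in \cite{CIW24}, along the same lines, from the refined decoupling theorem of \cite{GIOW20}, which in turn rests on \cite{BD15}.

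Roy \cite[Remark 1.4]{Roy26} records that more elementary arguments do better when $n\ge4$. For example, the $L^2$ extension theorem for curves gives the power $1-\frac{2}{n(n+1)}$. For the weaker inequality in which $r$ is replaced by $1$, he notes that a $TT^*$ argument gives the power $\frac12$, and he proves the power $\frac25+\epsilon$ for the moment curve in $\R^3$. These statements do not contain the cases $n=2,3$ of Theorem~\ref{thm:CLPY}.

We shall treat all dimensions together, using only two derivatives of the curve. As usual, $\frac1r+\frac1{r'}=1$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\Gamma\colon[0,1]\to\R^n$ be a $C^2$ curve for which $\Gamma'\wedge\Gamma''$ never vanishes. Let $1\le r\le\frac32$ and $\epsilon>0$. Then all $g\in L^2(\Gamma)$ and all weights $w\ge0$ satisfy
\begin{equation}\label{eq:main}
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim_\epsilon R^{\frac12+\frac{2n-5}{2r'}+\epsilon}\Big(\sup_S\int_Sw^r\Big)^{1/r}\int_\Gamma|g|^2\dd\lambda.
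\end{equation}
When $r=1$ one may take $\epsilon=0$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:CLPY}]
A well-curved curve has $|\Gamma'\wedge\Gamma''|\gtrsim1$, and Fubini's theorem gives $\sup_S\int_Sw^r\le2\sup_H\int_Hw^r$. The exponent $r$ in Theorem~\ref{thm:CLPY} has $2r'=n(n+1)\ge6$, so $r\le\frac32$. Finally,
\[
a_n-\Big(\frac12+\frac{2n-5}{n(n+1)}\Big)=\frac{n-4}{2}+\frac{7n-2}{n^2(n+1)},
\]
which is $0$ for $n=2$, is $\frac1{36}$ for $n=3$, and is positive for $n\ge4$.
\end{proof}

In particular, the power $a_n$ in \eqref{eq:CLPY}, which grows like $n/2$, may be replaced by one that never exceeds $\frac23$. We also recover \cite[Corollary 1.2]{CLPY25}, in the following form.

\begin{cor}\label{cor:main}
For $\Gamma$ as in Theorem~\ref{thm:main}, the inequality
\[
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim_a R^a\Big(\sup_S\int_Sw\Big)\int_\Gamma|g|^2\dd\lambda
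\]
holds for every $a>\frac13$ if $n=2$, and for $a=\frac12$ if $n\ge3$.
\end{cor}

The idea is to compare $|f|^2$, where $f$ is a localisation of the Fourier extension to $B_R$, with a smoothed version $V$ of $\sum_\theta|f_\theta|^2$, formed from arcs $\theta$ of length $R^{-1/2}$. Integrals against $V$ are directly controlled by integrals over the slabs $S$. H\"older's inequality therefore reduces the theorem to
\[
\int\frac{|f|^6}{V^2}\lesssim_\epsilon R^\epsilon\int V.
\]
The main point is that the weights can be carried through the bilinear proof of ordinary $L^6$ decoupling at almost no cost. There is then no need to prove decoupling first and refine it afterwards. No decoupling, restriction or Kakeya theorem is quoted in the proof.

The ingredients have the following origins. The iteration of $\int|f_I|^2|f_J|^4$, by orthogonality along a normal direction and the Cauchy--Schwarz inequality, comes from Li \cite{Li21} and Guo, Li, Yung and Zorin-Kranich \cite{GLYZ21}. They modelled it on Wooley's efficient congruencing; see \cite{Wo19}. The passage from linear to bilinear expressions is that of Bourgain and Guth \cite{BG11}. Our weighted inequality is a form of planar refined decoupling \cite{GIOW20} and a close relative of the inequality of Guth, Maldague and Wang \cite{GMW24}. The relevance of such estimates to the Mizohata--Takeuchi problem was shown in \cite{CIW24}. Weights attached to caps also appear in denominators in the recent preprint \cite{Pre26}. Roy \cite{Roy26} already works with arcs of length $R^{-1/2}$ in $\R^3$, and notes in his Remark~1.8 that planar refined decoupling applies to them. Our contribution is the direct weighted induction and the short route from it to Theorem~\ref{thm:CLPY}. The other results of \cite{CLPY25}, such as refined decoupling in $L^{n(n+1)}$ and the companion estimate for tubes, are neither used nor reproved here.

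Section~\ref{sec:dec} states the weighted decoupling inequality, Section~\ref{sec:MT} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from it, and Section~\ref{sec:proof} proves it. Implicit constants may depend on $n$, $r$ and the curve, and other dependence is shown by subscripts. We write $X\sim Y$ when $X\lesssim Y\lesssim X$, and $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$.

\section{Decoupling for curves with weights}\label{sec:dec}

\subsection{Arcs and adapted weights}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. In the arclength parametrisation its first two derivatives are continuous, non-zero and orthogonal to each other. We can therefore cut $\Gamma$ into finitely many arcs, on each of which both derivatives have nearly constant direction. Such an arc has a constant-speed $C^2$ parametrisation $\gamma\colon[0,1]\to\R^n$ with
\begin{equation}\label{eq:curve}
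\gamma'(t)\cdot\gamma''(t)=0,\qquad\gamma'(s)\cdot\gamma'(t)\sim1,\qquad\gamma''(s)\cdot\gamma''(t)\sim1
\end{equation}
for all $s,t\in[0,1]$. By the triangle inequality it suffices to prove Theorem~\ref{thm:main} for one such $\gamma$, which we now fix. (If $\Gamma$ is well-curved, the number of arcs and the constants in \eqref{eq:curve} depend only on $n$ and the bounds in that definition. The same is then true of the dependence of all our constants on the curve.)

Let $\delta\le1$ be a power of $2$. The letter $\theta$ ranges over the dyadic subintervals of $[0,1]$ of length $\delta$. We write $t_I$ for the centre of an interval $I$. Let $L_\theta$ be the symmetric linear map which multiplies $\gamma'(t_\theta)$ by $\delta$ and multiplies vectors orthogonal to $\gamma'(t_\theta)$ by $\delta^2$. A function $V_\theta\colon\R^n\to(0,\infty)$ is \emph{adapted to $\theta$} if
\begin{equation}\label{eq:adapted}
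V_\theta(x+y)\le(1+|L_\theta y|)^{n+1}V_\theta(x)\qquad\text{for all }x,y\in\R^n.
\end{equation}
Thus $V_\theta$ is roughly constant on slabs of dimensions $\delta^{-1}\times\delta^{-2}\times\dots\times\delta^{-2}$ whose short side is parallel to $\gamma'(t_\theta)$. Both $V_\theta$ and $1/V_\theta$ are continuous and grow at most polynomially.

\subsection{The weighted inequality}

\begin{theorem}\label{thm:dec}
For each $\theta$, let $V_\theta$ be adapted to $\theta$, and let $f_\theta$ be a Schwartz function with Fourier support in the $\delta^2$-neighbourhood of $\gamma(\theta)$. Then, for every $\epsilon>0$,
\begin{equation}\label{eq:dec}
\int_{\R^n}\frac{|\sum_\theta f_\theta|^6}{(\sum_\theta V_\theta)^2}\lesssim_\epsilon\delta^{-\epsilon}\sum_\theta\int_{\R^n}\frac{|f_\theta|^6}{V_\theta^2}.
\end{equation}
\end{theorem}

\begin{rem}
For $n=2$, the constant weights $V_\theta=\|f_\theta\|_6^2$ give the decoupling inequality of \cite{BD15}. For the link with refined decoupling, think of $f_\theta$ as a sum of wave packets of height one, and of $V_\theta$ as a smoothed indicator function of their tubes. Then $\sum_\theta V_\theta$ counts the tubes through a point, and \eqref{eq:dec} treats all multiplicities at once. We shall not use this interpretation.
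\end{rem}

\section{Application to inequalities of Mizohata--Takeuchi type}\label{sec:MT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translating $w$ and modulating $g$, we may centre $B_R$ at the origin. After increasing $R$ by a factor of at most $4$, we may assume that $R=\delta^{-2}$ with $\delta$ as above. Parametrising the arc and taking complex conjugates, we see that it suffices to bound $\int_{B_R}|Eg|^2w$, where
\[
Eg(x)=\int_0^1e^{2\pi ix\cdot\gamma(t)}g(t)\dd t\qquad\text{and}\qquad\int_0^1|g|^2=1.
\]
Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on the unit ball and with $\widehat\psi$ supported in the unit ball. Define
\begin{gather*}
f_\theta(x)=\psi(x/R)\,E(g1_\theta)(x),\qquad\omega_\theta(y)=\frac{\det L_\theta}{(1+|L_\theta y|)^{n+1}},\\
V_\theta=|f_\theta|^2*\omega_\theta+\delta\,\omega_\theta,\qquad f=\sum_\theta f_\theta,\qquad V=\sum_\theta V_\theta.
\end{gather*}
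The term $\delta\,\omega_\theta$ only serves to make $V_\theta$ strictly positive. The function $\omega_\theta$ satisfies \eqref{eq:adapted}, and hence so does $V_\theta$. Also
\begin{equation}\label{eq:fhat}
\widehat{f_\theta}(\xi)=\int_\theta g(t)\,R^n\widehat\psi\big(R(\xi-\gamma(t))\big)\dd t,
\end{equation}
so $f_\theta$ satisfies the hypothesis of Theorem~\ref{thm:dec}. Since $|Eg|\le|f|$ on $B_R$, it remains to estimate $\int|f|^2w$.

\medskip
\emph{Step 1: $V_\theta$ dominates $|f_\theta|^2$.} By Taylor's theorem, $\widehat{f_\theta}$ is supported in $\gamma(t_\theta)+L_\theta B(0,C)$ for some $C\lesssim1$. Fix a Schwartz function $\eta$ with $\widehat\eta=1$ on $B(0,C)$. Then $f_\theta$ is unchanged by convolution with $(\det L_\theta)\,e^{2\pi iy\cdot\gamma(t_\theta)}\eta(L_\theta y)$, a kernel of modulus $\lesssim\omega_\theta(y)$. As $\int\omega_\theta\sim1$, the Cauchy--Schwarz inequality gives
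\begin{equation}\label{eq:pointwise}
|f_\theta|^2\lesssim V_\theta,\qquad\text{and so}\qquad|f|^2\le\delta^{-1}\sum_\theta|f_\theta|^2\lesssim R^{1/2}V.
\end{equation}

\emph{Step 2: integrals against $V$.} We claim that
\begin{equation}\label{eq:V}
\int V\lesssim R^{n-1}\qquad\text{and}\qquad\int Vu\lesssim\sup_S\int_Su\quad\text{for all }u\ge0.
\end{equation}
By \eqref{eq:curve} we have $|\gamma(s)-\gamma(t)|\gtrsim|s-t|$. Hence the kernel $R^n|\widehat\psi(R(\xi-\gamma(t)))|$ has integral $O(R^{n-1})$ in $t$, and it has integral $O(1)$ in $\xi$. Cauchy--Schwarz in \eqref{eq:fhat} and Plancherel's theorem give the Agmon--H\"ormander bound $\|f_\theta\|_2^2\lesssim R^{n-1}\int_\theta|g|^2$. Since $\omega_\theta$ is even, it follows that
\[
\int Vu\le\sum_\theta\big(\|f_\theta\|_2^2+\delta\big)\sup_x\,(u*\omega_\theta)(x)\lesssim R^{n-1}\sup_{\theta,x}\,(u*\omega_\theta)(x).
\]
Taking $u=1$ gives the first part of \eqref{eq:V}. For the second, cut $\R^n$ into slabs of unit thickness orthogonal to $\gamma'(t_\theta)$. As $\det L_\theta=\delta R^{1-n}$, we find
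\[
(u*\omega_\theta)(x)\lesssim\delta R^{1-n}\sum_{k\in\mathbb Z}(1+\delta|k|)^{-n-1}\,\sup_S\int_Su\lesssim R^{1-n}\sup_S\int_Su.
\]

\emph{Step 3: H\"older's inequality.} If $r=1$, then \eqref{eq:pointwise} and \eqref{eq:V} already give the theorem, with $\epsilon=0$. Otherwise $3\le r'<\infty$. Theorem~\ref{thm:dec}, \eqref{eq:pointwise} and \eqref{eq:V} yield
\begin{equation}\label{eq:moment}
\int\Big(\frac{|f|^2}{V}\Big)^{r'}V\lesssim R^{\frac{r'-3}{2}}\int\frac{|f|^6}{V^2}\lesssim_\epsilon R^{\frac{r'-3}{2}+\epsilon}\sum_\theta\int V_\theta\lesssim R^{\frac{r'+2n-5}{2}+\epsilon}.
\end{equation}
By H\"older's inequality for the measure $V\dd x$, and \eqref{eq:V} with $u=w^r$,
\[
\int|f|^2w\le\bigg(\int\Big(\frac{|f|^2}{V}\Big)^{r'}V\bigg)^{1/r'}\bigg(\int w^rV\bigg)^{1/r}\lesssim_\epsilon R^{\frac12+\frac{2n-5}{2r'}+\epsilon}\Big(\sup_S\int_Sw^r\Big)^{1/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
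For $n\ge3$, take $r=1$ in Theorem~\ref{thm:main}. For $n=2$, let $\chi$ be the indicator function of a ball about the origin, of radius at most $1$ and so small that $|\widehat\chi|\gtrsim1$ on $\Gamma$. With $g_1=g/\widehat\chi$ we have $\widehat{g\dd\lambda}=\widehat{g_1\dd\lambda}*\chi$, so Cauchy--Schwarz gives
\[
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim\int_{B_{2R}}|\widehat{g_1\dd\lambda}|^2\,(w*\chi).
\]
Both $\|w*\chi\|_\infty$ and $\sup_S\int_Sw*\chi$ are $\lesssim\sup_S\int_Sw$, and hence so is $\big(\sup_S\int_S(w*\chi)^{3/2}\big)^{2/3}$. Now apply Theorem~\ref{thm:main} with $r=\frac32$.
\end{proof}

\begin{rem}
When $n\ge4$, Theorem~\ref{thm:CLPY} does not even need Theorem~\ref{thm:dec}. By \eqref{eq:pointwise} and \eqref{eq:V} alone, the left-hand side of \eqref{eq:moment} is $O(R^{r'/2+n-1})$. For $2r'=n(n+1)$ this gives the power $\frac12+\frac{2(n-1)}{n(n+1)}\le\frac45$, whereas $a_n\ge\frac{39}{40}$.
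\end{rem}

\begin{rem}
For $r=\frac32$ the power in \eqref{eq:main} is $\frac{n-1}{3}+\epsilon$, which is optimal up to $\epsilon$ in every dimension. Indeed, for the standard example $g=1$, $w=1_{B_R}$, the left-hand side is $\sim R^{n-1}$, while $\sup_S\int_Sw^r\lesssim R^{n-1}$. We make no claim of sharpness for $r<\frac32$.
\end{rem}

\section{Proof of the weighted decoupling inequality}\label{sec:proof}

Let $f_\theta$ and $V_\theta$ be as in Theorem~\ref{thm:dec}. All intervals in this section are dyadic subintervals of $[0,1]$ of length at least $\delta$. Put $f_I=\sum_{\theta\subset I}f_\theta$ and $V_I=\sum_{\theta\subset I}V_\theta$. For subintervals $I,J$ of a given interval $\tau$, define
\[
A(I)=\int\frac{|f_I|^6}{V_I^2},\qquad B(I,J)=\int\frac{|f_I|^2|f_J|^4}{V_\tau V_J}.
\]
These integrals are finite, since the reciprocals of the weights grow at most polynomially.

\subsection{Orthogonality}
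Curvature enters only through the following lemma.

\begin{lem}\label{lem:orth}
Let $K\ge1$, and let $I,J\subset\tau$ satisfy $\operatorname{dist}(I,J)\ge|\tau|/K$. Suppose that $\rho=|J|^2/|\tau|$ satisfies $\delta\le\rho\le|I|$. Then
\[
B(I,J)\le C_0K\sum_{I'\subset I,\ |I'|=\rho}B(I',J),
\]
where $C_0\ge1$ depends only on $n$ and the constants in \eqref{eq:curve}.
\end{lem}

\begin{proof}
Put $v=|J|^{-2}\gamma''(t_J)$ and $h(t)=v\cdot\gamma(t)$. By \eqref{eq:curve} we have $h'(t_J)=0$ and $h''\sim|J|^{-2}$. Together with $|J|\ge\delta$, this gives
\begin{equation}\label{eq:h}
|h'(t)|\sim\frac{|t-t_J|}{|J|^2}\qquad\text{and}\qquad\delta^2|v|\lesssim1.
\end{equation}

We first smooth the weight $W=1/(V_\tau V_J)$ in the direction $v$. For every $\theta\subset\tau$,
\[
|L_\theta v|\lesssim\delta|h'(t_\theta)|+\delta^2|v|\lesssim\delta/\rho+1\lesssim1.
\]
Summing \eqref{eq:adapted} over $\theta$ shows that translation by $sv$, for $s\in\R$, increases or decreases each of $V_\tau$ and $V_J$ by a factor of at most $O((1+|s|)^{n+1})$. Thus
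\[
(1+|s|)^{-2n-2}\,W(x)\lesssim W(x-sv)\lesssim(1+|s|)^{2n+2}\,W(x).
\]
Fix a Schwartz function $\phi\ge0$ on $\R$ with $\int\phi=1$ and with $\widehat\phi$ supported in $[-1,1]$. Then
\[
\widetilde W(x):=\int_\R W(x-sv)\phi(s)\dd s\sim W(x).
\]

Next, let $I',I''\subset I$ have length $\rho$, and put $F=f_{I'}\overline{f_{I''}}\,f_J^2\,\overline{f_J}^{\,2}$. By \eqref{eq:h}, the function $h$ varies by $O(1)$ on $J$, and moving $\xi$ by $\delta^2$ changes $v\cdot\xi$ by $O(1)$. Hence each $\xi$ in the support of $\widehat F$ satisfies
\[
v\cdot\xi=h(t')-h(t'')+O(1)\qquad\text{for some }t'\in I',\ t''\in I''.
\]
On $I$ we have $|h'|\gtrsim1/(K\rho)$, again by \eqref{eq:h}. By the mean value theorem there is a constant $C\lesssim1$ such that $|v\cdot\xi|>1$ on the support of $\widehat F$ whenever $\operatorname{dist}(I',I'')\ge CK\rho$. For such pairs, and for every $x$,
\[
\int_\R F(x+sv)\phi(s)\dd s=\int_{\R^n}\widehat F(\xi)\,\widehat\phi(-v\cdot\xi)\,e^{2\pi ix\cdot\xi}\dd\xi=0.
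\]
Integrating this against $W(x)$ gives $\int F\widetilde W=0$.

Now expand $|f_I|^2=\sum_{I',I''}f_{I'}\overline{f_{I''}}$ in $\int|f_I|^2|f_J|^4\widetilde W$. Each interval occurs in only $O(K)$ of the non-zero terms. The lemma follows from $2|f_{I'}f_{I''}|\le|f_{I'}|^2+|f_{I''}|^2$ and $\widetilde W\sim W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}
Let $N=\lceil18/\epsilon\rceil$. Let $K\ge4$ be a power of $2$, to be chosen at the end in terms of $\epsilon$ and $C_0$ only, and put $\Lambda=K^{2^{N+1}}$. We show by induction on $|\tau|$ that every interval $\tau$ satisfies
\begin{equation}\label{eq:induction}
A(\tau)\le\Lambda^5\Big(\frac{|\tau|}{\delta}\Big)^\epsilon\sum_{\theta\subset\tau}A(\theta).
\end{equation}
The case $\tau=[0,1]$ is the theorem.

If $|\tau|\le\Lambda\delta$, then \eqref{eq:induction} follows from $|f_\tau|^6\le\Lambda^5\sum_{\theta\subset\tau}|f_\theta|^6$ and $V_\tau\ge V_\theta$. Suppose then that $|\tau|>\Lambda\delta$ and that \eqref{eq:induction} holds for all shorter intervals. Denote the right-hand side of \eqref{eq:induction} by $M$.

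For $0\le j\le N+1$, let $\D_j$ be the partition of $\tau$ into intervals of length $\rho_j=K^{-2^j}|\tau|$. Then $\delta\le\rho_j<|\tau|$ and $\rho_{j+1}=\rho_j^2/|\tau|$. The induction hypothesis gives
\begin{equation}\label{eq:Aj}
A_j:=\sum_{J\in\D_j}A(J)\le K^{-2^j\epsilon}M.
\end{equation}
Call two intervals \emph{separated} if they lie in members of $\D_0$ which are neither equal nor adjacent. Their distance is then at least $|\tau|/K$. For $0\le j\le N$, put
\[
B_j=\sum_{\substack{I\in\D_{j+1},\ J\in\D_j\\ \text{separated}}}B(I,J).
\]
We prove three inequalities between these quantities, and then combine them.

\medskip
\emph{Step 1: from $A(\tau)$ to $B_0$.} At a given point, choose $J\in\D_0$ for which $|f_J|$ is largest. Then $|f_\tau|\le3|f_J|+K\max_I|f_I|$, where $I\in\D_0$ runs over the intervals separated from $J$. Each such $I$ has $|f_I|^6\le|f_I|^2|f_J|^4$. Therefore, at every point,
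\[
|f_\tau|^6\lesssim\sum_{J\in\D_0}|f_J|^6+K^6\sum_{\substack{I,J\in\D_0\\ \text{separated}}}|f_I|^2|f_J|^4.
\]
Divide by $V_\tau^2$, use $V_\tau\ge V_J$, and integrate. Applying Lemma~\ref{lem:orth} with $\rho=\rho_1$ to the second sum, we obtain, with an absolute implicit constant,
\begin{equation}\label{eq:start}
A(\tau)\lesssim A_0+C_0K^7B_0.
\end{equation}

\emph{Step 2: from $B_j$ to $B_{j+1}$.} Let $0\le j<N$. The integrand of $B(I,J)$ factorises as
\[
\frac{|f_I|^2|f_J|^4}{V_\tau V_J}=\bigg(\frac{V_I}{V_\tau}\cdot\frac{|f_J|^6}{V_J^2}\bigg)^{1/2}\bigg(\frac{|f_J|^2|f_I|^4}{V_\tau V_I}\bigg)^{1/2}.
\]
Apply Cauchy--Schwarz to the sum and integral defining $B_j$. Since $\sum_{I\in\D_{j+1}}V_I=V_\tau$, we get
\[
B_j^2\le A_j\sum_{\substack{I\in\D_{j+1},\ J\in\D_j\\ \text{separated}}}B(J,I).
\]
The fourth power now falls on the shorter interval $I$. Lemma~\ref{lem:orth}, with the roles of $I$ and $J$ exchanged, splits $J$ into intervals of length $|I|^2/|\tau|=\rho_{j+2}$, which are still separated from $I$. Hence
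\begin{equation}\label{eq:step}
B_j^2\le C_0K\,A_j\,B_{j+1}.
\end{equation}

\emph{Step 3: a bound for $B_N$.} Write $X_I=|f_I|^2/V_I$, so that $A(I)=\int X_I^3V_I$. Then
\[
B(I,J)=\int X_IX_J^2\,\frac{V_IV_J}{V_\tau}\le\int\big(X_I^3+X_J^3\big)\frac{V_IV_J}{V_\tau}.
\]
Summing over all $I\in\D_{N+1}$ and $J\in\D_N$, and using \eqref{eq:Aj}, gives
\begin{equation}\label{eq:end}
B_N\le A_{N+1}+A_N\le2M.
\end{equation}

\emph{Step 4: closing the induction.} We claim that
\[
B_j\le C_0KM\cdot K^{-2^{j-1}(N-j)\epsilon}\qquad(0\le j\le N).
\]
For $j=N$ this follows from \eqref{eq:end}. If it holds for $j+1$, then \eqref{eq:step} and \eqref{eq:Aj} give
\[
B_j^2\le(C_0KM)^2\,K^{-2^j\epsilon}\,K^{-2^j(N-j-1)\epsilon}=(C_0KM)^2\,K^{-2^j(N-j)\epsilon},
\]
which is the claim for $j$. In particular $B_0\le C_0K^{1-N\epsilon/2}M\le C_0K^{-8}M$. Substituting this and \eqref{eq:Aj} into \eqref{eq:start}, we conclude that
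\[
A(\tau)\le C_1\big(K^{-\epsilon}+C_0^2K^{-1}\big)M
\]
for an absolute constant $C_1$. Choose $K$ so large that $C_1(K^{-\epsilon}+C_0^2K^{-1})\le1$. This proves \eqref{eq:induction}, and with it Theorem~\ref{thm:dec}. \qed

\end{document}
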